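# Voids set the Laplace tails of the Hitchhiker model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Hitchhiker model of diffusing, merging and breaking clusters show Laplace-shaped packets, which have been interpreted by averaging Gaussians over cluster sizes. We treat the many body dynamics without this approximation. For weak breaking we prove that a tagged monomer moves farther than $x$ with probability $\exp[-(1+o(1))x/\ell]$, where $\ell$ is the mean spacing between clusters. The decay length does not depend on the measurement time or the tagging protocol, and the law is the same for every Flory exponent. It holds for the original dynamics started from randomly placed clusters, and for a reversible version in its steady state. In the steady state of the original dynamics we derive two exact sum rules. They tie the tagging bias to the polydispersity and bound both by four for large clusters.

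---

Picture a fluorescent monomer riding on a cluster, in a line of other clusters that diffuse, merge and break. It travels fastest when a break leaves it nearly alone, and this fast ride ends at the next large cluster. Hidalgo-Soria and Barkai [1] made this picture into the Hitchhiker model. They found Laplace-shaped packets in simulations, and a diffusivity that depends on how molecules are tagged. In this letter we ask two questions. Does the interacting dynamics really produce an exponential tail, and with what decay length? And how large can the tagging bias be?

The first question comes from tracking experiments in which a linear mean square displacement coexists with exponential tails [2,3]. The usual explanation assigns the tracer a random diffusivity with an exponential distribution [4,5], giving a decay length $\sqrt{\langle D\rangle t}$. Ref. [1] followed this route and fitted the required size distribution to its data. We derive the tail from the microscopic rules instead, and find a different mechanism and a different decay length.

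For the second question, Ref. [1] showed that following one monomer oversamples large, slow clusters, so the ratio of the two measured diffusivities is at least one. Its value was left to simulation. We obtain an identity for this ratio that holds for any diffusion law, and with it an upper bound.

*Phenomenological approach.* We begin with a heuristic estimate. Let a cluster of $N$ monomers hop at rate $d(N)=N^{-\nu}$, and let clusters be scattered at mean spacing $\ell$. A tracer can be set free by about $\log_2N$ successive breaks, which is not very unlikely. A free monomer covers a distance $x$ with probability about $e^{-x^2/2t}$, provided that nothing is in its way. An empty stretch of length $x$ has probability $e^{-x/\ell}$. For $t\gg x\ell$ the last factor dominates, which suggests

$$P(X_t>x)\approx e^{-x/\ell}. \tag{1}$$

This leaves out cheaper routes. The clusters ahead might move aside or dissolve, or the tracer might pass through them by merging and breaking off again. The main task is to exclude these routes.

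*The Hitchhiker model.* We work in continuous time on a ring of $L$ sites with $M$ monomers, at mean density $\rho$. A cluster of size $N$ hops to a random neighboring site at rate $d(N)$. If $N\ge2$ it also breaks in two at rate $w(N)$, and its monomers are shared at random between the fragments. Whatever lands on an occupied site merges with the occupant. We take $d(N)=N^{-\nu}$ with $0<\nu\le1$, which includes the Rouse ($\nu=1$) and Zimm ($\nu=3/5$) chains.

We let $\ell\to\infty$ with $\ell^2\le L\le\ell^K$, where $K$ is any fixed constant. The time a cluster of size $\ell$ needs to reach its neighbor is of order $\tau=\ell^{2+\nu}$. There are two settings.

**(a) The dynamics of Ref. [1].** The breaking rate is a constant $w$, and the two fragments go to opposite neighboring sites in random order. The fragment sizes may follow any law, including halving and random scission. We require $\ell^{-K}\le w\le K\ell^{-1-\nu}$. Equation (7) below shows that $w\sim\ell^{-1-\nu}$ is the natural balance.

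Initially each site is occupied independently with probability $1/\ell$. The sizes are independent and identically distributed, with mean at most $K\ell$, and $P(N<\delta\ell)\to0$ as $\ell\to\infty$ and then $\delta\to0$. For example, all clusters may have size $\ell$. The system may evolve for any time $t_a\le K\tau$ before a monomer is tagged.

**(b) A reversible version in its steady state.** A fragment of size $a<N$ leaves for a random neighboring site at rate $\omega(1-a/N)^\nu$, and the other fragment stays. For Rouse chains this is random scission at rate $\omega$ per bond, with the moving piece chosen in proportion to its mobility. In the steady state the sites are independent and $P(N)\propto N^\nu e^{-N/N_0}$ (Appendix A). Here $\ell$ is the inverse density of clusters. As $\omega\to0$ at fixed $\rho$,

$$\ell^{2+\nu}\simeq\frac{(1+\nu)^{1+\nu}}{\Gamma(1+\nu)\,\rho^{1+\nu}\,\omega}. \tag{2}$$

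As in Ref. [1], single molecule tagging (SMT) selects a monomer uniformly. Full tagging (FT) selects a cluster uniformly, and we then follow one of its monomers. More generally, we allow any rule that, given the current configuration, selects each monomer with probability at least $M^{-2}$. Let $X_t$ be the displacement during a time $t$ after tagging.

Our main result is that **in both settings, for every such tagging rule,**

$$\boxed{\ \ln P(X_t>x)=-\frac{x}{\ell}\,[1+o(1)]\ } \tag{3}$$

**whenever**

$$x\ge\ell\ln^4\ell,\qquad t\le K\tau,\qquad \frac{t}{x\ell}\to\infty. \tag{4}$$

The same holds for the left tail. Appendices C and D prove the matching lower and upper bounds.

Equation (3) has no fitted parameter and no logarithmic correction to its leading term. The time $t$ sets only the width of the exponential window, which extends up to $x\sim t/\ell$. It cannot extend further, since for $t\ll x\ell$ even a free monomer has a smaller tail than $e^{-x/\ell}$. The window is present at times far below $\tau$ and at any fixed multiple of $\tau$.

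Averaging Gaussians over frozen sizes does not reproduce Eq. (3). In setting (a), with equal initial sizes and $t_a=0$, it gives a Gaussian tail, which is too small. In setting (b) it lets free monomers run without collisions, and gives $e^{-o(x/\ell)}$, which is too large.

We now turn to the tagging bias. Consider the dynamics of Ref. [1] with halving, constant $w$, and any bounded positive $d(N)$, the Arrhenius law included. Take any steady state with $M=\rho L$. A monomer in a cluster of size $N$ makes unbiased steps at rate $\lambda(N)=d(N)+w\,\mathbf 1_{N\ge2}$. With averages taken over clusters,

$$D_{FT}=\frac{\langle\lambda\rangle}{2},\qquad D_{SMT}=\frac{\langle N\lambda\rangle}{2\langle N\rangle}. \tag{5}$$

The first is the initial diffusivity of a random cluster. The second gives $\langle X_t^2\rangle=2D_{SMT}t$ under SMT at all times.

Let $p$ be the fraction of clusters with odd size, and $n_2$ the density of clusters with $N\ge2$. Assign to each cluster half of each of its two adjacent gaps, and let $\phi$ be the mean fraction of the ring assigned to free monomers. Appendix E shows that

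$$\boxed{\ \frac{D_{FT}}{D_{SMT}}\cdot\frac{\langle N^2\rangle-p}{\langle N\rangle^2}=4\,(1-\phi-n_2)+O(1/L)\ } \tag{6}$$

The second factor on the left is the polydispersity index, up to the small parity term $p$. For random scission into large fragments, the same calculation gives 6 in place of 4.

Equation (6) has three consequences as $L\to\infty$. First, the bias is at most $4/(1-\langle N\rangle^{-2})$, whatever the diffusion law. Second, when $\lambda$ is nonincreasing the bias is at least one, so $\langle N^2\rangle\le4\langle N\rangle^2+1$. The size tail $N^{-1-\nu}$ used in Ref. [1] is therefore cut off by the dynamics itself, even on an infinite ring. Third, for $d(N)=N^{-\nu}$ the sum rules behind Eq. (6) fix the size scale,

$$\frac12\le\frac{w\langle N\rangle^{1+\nu}}{\rho}\le2+o(1)\qquad(w\to0). \tag{7}$$

For this diffusion law, the product of bias and polydispersity tends to exactly 4 when $w\to0$ with $w^{-1/(1+\nu)}\ll L\ll1/w$.

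The simulation algorithm of Ref. [1] divides both rates by $d(N)+w$, which makes the effective breaking rate depend on size. Its numerical values are therefore not a test of Eq. (6).

To summarize, the many body dynamics produces an exponential tail because a fast tracer needs a void to run through. The decay length measures the spacing of the clusters. Unlike the diffusivity, it is free of tagging bias, and the bias of the diffusivity is itself bounded.

These results have limits. Equation (3) is asymptotic and one dimensional. It describes the tail rather than the center of the packet, and it does not cover the Arrhenius law. We have not determined the void statistics in the nonreversible steady state of the halving rule, so we do not claim Eq. (3) there. Appendix E does show that the decay length $\sqrt{D_{SMT}t}$ fails in that state too.

Other mechanisms also give exponential tails. Continuous time random walks [6] and quenched trap models [7] give Laplace-like laws. Switching diffusion can have a linear segment in its rate function [8]. Polymerization models have been solved with the size following a prescribed process, independent of position [9]. In all of these the tracer moves in a medium, or under a clock, that is specified in advance.

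The closest mechanism is single file diffusion, where the annealed tracer also has a linear far tail in its rate function [10]. There passing is forbidden and the motion is subdiffusive. Here passing is allowed and diffusion is normal, so the confinement has to be proved. The role of rare voids goes back to the trapping problem [11].

The steady state in setting (b) belongs to the factorized class of Evans, Majumdar and Zia [12]. Our second sum rule adapts the two point method of Rajesh and Majumdar [13], and the first is related to the interparticle distribution method [14]. For size independent rates, the polydispersities 4 and 6 are known in mean field theory [15]; see also the lattice model of Ref. [16]. Equation (6) allows arbitrary $d(N)$ and involves no closure. Controlling a fixed amount of mass through its center is familiar from the massive Arratia flow [17].

## Appendix A: Steady state of the reversible model

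Put $f(0)=1$ and $f(N)=\omega N^\nu$ for $N\ge1$. In setting (b), a piece of size $a\le N$ moves to a given neighbor at rate

$$\tfrac12\,d(a)f(a)\,f(N-a)/f(N),$$

where $a=N$ is an ordinary hop.

Give each site the weight $f(N)e^{-N/N_0}$. The move $(N,N')\to(N-a,N'+a)$ and its reverse then carry the same flux, namely $\frac12d(a)f(a)f(N-a)f(N')$ times a common factor. The product measure therefore satisfies detailed balance, and it is the steady state meant in (b).

For large $N_0$ we have $1/\ell\simeq\omega\Gamma(1+\nu)N_0^{1+\nu}$ and $\rho\ell\simeq(1+\nu)N_0$, which gives Eq. (2). This state also meets the conditions on the initial state in (a), after enlarging $K$ if necessary.

## Appendix B: Rates and tokens

Write $y=x/\ell$. Conditions (4) imply $y\ll\ell^\nu\le\ell$. Constants $C,c>0$ do not depend on $\ell$, $x$ or $t$. Positions are unwrapped from the ring. The *drift* of an observable is the sum of rate × increment over all possible events. Its *noise* is the sum of rate × (increment)².

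*Rates.* We use only the bounds

$$\ell^{-C}\le w(N)\le C\ell^{-2-\nu}\,[\ell+\min(N,\ell^2)],\qquad N\ge2. \tag{B1}$$

They hold in (a). In (b) we have $\omega/2\le w(N)\le\omega N$, so they hold once $w(N)$ is capped at its value for $N=\ell^2$.

The cap matters only if some cluster exceeds $\ell^2$. That set of configurations has stationary probability at most $\ell^Ce^{-c\ell}$. The stationary flux into it equals the flux out of it, which obeys a bound of the same form. It is thus visited before time $K\tau$ with probability at most $\ell^Ce^{-c\ell}$, which is negligible compared with $e^{-2y}$. In (b) we use the capped dynamics and set $t_a=0$.

From Eq. (B1),

$$w(N)\le C\ell^{-\nu},\qquad w(N)\min(1,2\ell/N)\le W:=C\ell^{-1-\nu}. \tag{B2}$$

Every monomer makes unbiased unit steps at a rate at most 2. The Bernstein inequality for martingales [18] then gives

$$P\Big(\sup_{s\le T}|X_s-X_0|\ge r\Big)\le2e^{-r^2/(4T+r)}. \tag{B3}$$

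*Tokens.* Fix a small $\varepsilon>0$. Choose $\delta\le1$ so that an initial cluster has at least $m=2\lfloor\delta\ell/2\rfloor$ monomers with probability at least $1-\varepsilon$. Call such a cluster *heavy*.

We keep track of mass with tokens, which do not affect the dynamics. Tokens move with their cluster, and a cluster never carries more tokens than monomers. At a break they are assigned to the fragments before the direction of the move is drawn. Hence each token position $\xi_u$ is a martingale.

Suppose there are $m'\in\{m/2,m\}$ tokens, and let $Y$ be their mean position. An event at a cluster with $a$ tokens changes $Y$ by at most $a/m'$. Since $N\ge a$ and $\nu\le1$, we have $a\,d(N)\le a^{1-\nu}\le m'^{1-\nu}$. Therefore

$$\sum_{\rm clusters}[d(N)+w(N)]\Big(\frac a{m'}\Big)^2\le m'^{-\nu}+C\ell^{-\nu}\le\Lambda:=C\ell^{-\nu}. \tag{B4}$$

So the noise of $Y$ is at most $\Lambda$, however finely the mass is fragmented. Note that $W\tau=C\ell$ and $\Lambda\tau=C\ell^2$.

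## Appendix C: Crossing a void

Suppose that at the moment of tagging $M\le\ell^{K+2}$, and that the $(1+\varepsilon)x$ sites to the right of the tagged cluster are empty. We show that, for $\ln^3\ell\le x\le\ell^2$ and $8x\le t\le K\ell^3$,

$$P(X_t>x)\ge\exp\big(-C\ln^3\ell-16x^2/t\big). \tag{C1}$$

*Release.* Require the next event on the ring to be a break of the tagged cluster, with the tracer in a fragment of size at most $N/2$ that ends to the right of the other fragment. This event has rate at least $w(N)/2N$. After at most $\log_2M$ such events the tracer is free. Take its site as the origin. Then require the next $h=\lceil2G\rceil$ events to be hops of the tracer to the right, where $G=\ln^2\ell$.

The total event rate is at most $2L$. Each prescribed event therefore comes next, and within unit time, with probability at least $\ell^{-C}$. The whole sequence has probability at least $e^{-C\ln^3\ell}$ and lasts less than $t/2$. Afterwards no other monomer lies in $[0,(1+\varepsilon/2)x]$.

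*Escape.* Until it meets another monomer, the tracer is a simple random walk of rate one, independent of the rest. We may thus run the two systems separately and check that they do not meet. For each $k\ge0$ with $r_k=2^kh\le x$, define

$$G_k=G+4xr_k/t,\qquad s_k=r_k^2/G_k .$$

Then $r_k\le s_k$, $s_{k+1}\ge2s_k$ and $\sum_ks_k\le t/2$. In stage $k$ the walk must go from $r_k$ to $2r_k$ within time $s_k$, while staying above $r_k/2$.

Tilt its two rates to $e^{\pm\theta}/2$, with $\sinh\theta=2r_k/s_k\le2$. Then $G_k\le\theta r_k\le2G_k$. The tilted walk ever falls to $r_k/2$ with probability at most $e^{-\theta r_k}\le e^{-G_k}$. By Chebyshev's inequality, it is late with probability at most $3s_k/r_k^2=3/G_k$. So it succeeds with probability at least $1/2$.

On success, the likelihood ratio of the original to the tilted walk is at least $e^{-\theta r_k}$. The stage therefore has probability at least $\frac12e^{-2G_k}$. There are at most $C\ln\ell$ stages and $\sum_kr_k\le2x$, so all stages succeed with probability at least $\exp(-C\ln^3\ell-16x^2/t)$.

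Stage $k$ ends by time $2s_k$. By Eq. (B3), a given other monomer moves by $r_k/2$ in that time with probability at most $2e^{-G/34}$. It moves by $\varepsilon x/3$ during the whole escape, which lasts at most $2x^2/G$, with probability at most $2e^{-\varepsilon^2G/81}$. Summed over all monomers and stages, these probabilities tend to zero. Outside these events the tracer reaches $x+1$ without a collision.

*Final position.* The process $(X_s-x)_+$ is a submartingale, so

$$P\Big(\sup_{s\le t}X_s\ge x+1\Big)\le\langle(X_t-x)_+\rangle\le\ell^4P(X_t>x)+e^{-\ell^4}.$$

The last term bounds the contribution from $X_t>\ell^4$, since the number of steps is dominated by a Poisson variable of mean $2K\ell^3$. This proves Eq. (C1).

*Probability of the void.* Require heavy clusters at the initial sites $0$ and $\lceil(1+3\varepsilon)x\rceil$, empty sites between them, and $M\le\ell^{K+2}$. The last condition has conditional probability at least $1/2$ by Markov's inequality. The event has probability $\exp[-(1+3\varepsilon+o(1))y]$.

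In (a) the void must also survive until $t_a$. Let $R$ be the position of the cluster at its left edge, and put $m$ tokens on that cluster at time zero. While the void is open, $R-Y\ge0$. Hops move $R$ symmetrically, so $R-Y$ has drift at most $w$. Optional stopping and Eq. (B4) give

$$P\Big(\sup_{s\le t_a}R_s\ge\tfrac23\varepsilon x\Big)\le\frac{3wt_a}{\varepsilon x}+\frac{9\Lambda t_a}{\varepsilon^2x^2}=O(1/y).$$

The right edge obeys the same bound. With conditional probability tending to one, $(1+\varepsilon)x$ consecutive sites are thus empty at $t_a$.

The tag falls on the cluster at the left edge with probability at least $M^{-2}$. Under conditions (4), both terms in the exponent of Eq. (C1) are $o(y)$. Hence

$$\ln P(X_t>x)\ge-[1+3\varepsilon+o(1)]\,y. \tag{C2}$$

## Appendix D: Crossing an occupied region

Let $B=\lceil b\ell\rceil$, where the constant $b$ is chosen below. Fix an initial configuration with heavy clusters at sites $c_1<\dots<c_k$, spaced by more than $4B$. We show that most of them leave a lasting barrier, and that crossing many barriers is too slow.

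*Barriers persist.* Put $m$ tokens on each of these clusters. When a cluster with $N\ge2m$ breaks, all its tokens follow the larger fragment. At other breaks any admissible assignment is used. A token from $c_i$ that reaches $c_i\pm B$ is detached and stays there. Barrier $i$ *fails* when half of its tokens are detached. Before that, the interval $(c_i-B,c_i+B)$ contains more than $m/2$ monomers.

For the tokens of barrier $i$, define

$$U=\frac1{m^2}\sum_{u,v}|\xi_u-\xi_v|,\qquad Z_i^\pm=U\pm(Y-c_i).$$

Both $Z_i^\pm$ start at zero. At failure the mean of $|\xi_u-c_i|$ is at least $B/2$. This mean is at most $|Y-c_i|+U$, so one of $Z_i^\pm$ is then at least $B/2$.

A pair of tokens at different sites contributes no drift to $U$, because one of them moves by a symmetric unit step. A pair at the same site separates only if $N<2m$. By Eq. (B2) this happens at rate at most $W$, and the separation is at most 2. Thus $Z_i^\pm$ has drift at most $2W$.

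An event at a cluster with $a$ tokens changes $Z_i^\pm$ by at most $3a/m$, so its noise is at most $9\Lambda$. Since $e^v\le1+v+v^2$ for $|v|\le1$, the process

$$\exp\big[\theta Z_i^\pm-(2W\theta+9\Lambda\theta^2)s\big]$$

is a supermartingale for $0<\theta\le1/3$.

We stop $Z_i^\pm$ at failure. Different barriers occupy disjoint intervals, so no event moves tokens of two of them. Products of these supermartingales are therefore supermartingales. Take $\theta=A/\ell$, apply Markov's inequality at time $2K\tau$, and sum over the failing sets and the signs. For large $b$ this gives

$$P(\text{at least }k/2\text{ barriers fail by }2K\tau)\le2^k\big[2e^{-Ab/2+C_1(A+A^2)}\big]^{k/2}, \tag{D1}$$

where $C_1$ does not depend on $A$ or $b$.

*Crossing takes time.* Suppose the tracer first reaches $c_i-B$ while barrier $i$ has not failed. Put $m/2$ new tokens on monomers in $(c_i-B,c_i+B)$. These tokens are never detached. When the tracer's cluster breaks and the tracer's fragment has at least $m$ monomers, all new tokens in that cluster follow the tracer.

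Let $X$ now denote the tracer's position, and let $V$ be the mean of $(X-\xi_u)_+$ over the new tokens. It starts at zero. As before, only coincident pairs contribute to its drift. Such a pair separates only when the tracer is left in a fragment smaller than $m$. This happens at rate at most $w(N)\min(1,2m/N)\le W$, so $V$ has drift at most $2W$.

We have $V\ge X-Y$, and initially $Y<c_i+B$. For the tracer to reach $c_i+3B$, either $V$ must reach $B$ or $Y$ must advance by $B$. Whatever the past, the probability that this happens within a time $s$ is at most

$$\eta=\frac{2Ws}{B}+\frac{\Lambda s}{B^2}.$$

For $s=4t/k$ and $t\le K\tau$, we get $\eta\le C/k$.

Suppose the tracer traverses all the disjoint intervals $[c_i-B,c_i+3B]$ in time $t$. At most $k/4$ of the traversals take longer than $s$. If fewer than $k/2$ barriers fail, at least $k/4$ surviving barriers are therefore crossed within time $s$ each. Applying the strong Markov property at the successive entrance times gives

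$$P(\text{all are traversed and fewer than }k/2\text{ fail})\le2^k(C/k)^{k/4}. \tag{D2}$$

*Counting barriers.* Fix a site $j$, and divide the $x$ sites to its right into $J=\lfloor x/B\rfloor$ blocks of length $B$. Call $j$ *bad* if fewer than $\varepsilon J$ blocks initially contain a heavy cluster. The sites are independent, so for $b\ge1/\varepsilon$,

$$P(j\text{ is bad})\le2^Je^{-(1-\varepsilon)^2JB/\ell}\le e^{-(1-3\varepsilon)y+b+1}. \tag{D3}$$

If $j$ is not bad, keep every fifth of the blocks containing a heavy cluster, and discard those within $3B$ of the ends. For large $y$ this provides $k=\lfloor\varepsilon J/6\rfloor$ barriers, with $kb\ge\varepsilon y/7$.

Choose $A=70/\varepsilon$. Then choose $b$ so large that the right side of Eq. (D1) is at most $e^{-Abk/5}\le e^{-2y}$. Since $k$ grows in proportion to $y$, the right side of Eq. (D2) is also below $e^{-2y}$ for large $y$.

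Summing over the site $j$ at which the tracer is tagged, we obtain

$$P(X_t>x)\le L\big[e^{-(1-3\varepsilon)y+b+1}+2e^{-2y}\big]. \tag{D4}$$

Here $\ln L=o(y)$, and $\varepsilon$ is arbitrary. Equations (C2) and (D4) prove Eq. (3).

## Appendix E: Sum rules and average diffusivities

We return to halving at constant rate $w$. Let $n=\rho/\langle N\rangle$ be the density of clusters. Averages involving $z$ use the size biased law $zP(z)/\langle N\rangle$. In a steady state, the mean drift of every observable is zero.

*Gaps.* Take $F=\sum g^2$, summed over the distances $g$ between successive clusters. Consider a cluster with adjacent gaps $g$ and $g'$. A hop changes $F$ by $2\pm2(g-g')$, hence by 2 on average. A break replaces the two gaps by $g-1$, $2$ and $g'-1$, and changes $F$ by $6-2(g+g')$. These formulas include merging, which creates a gap of length zero.

If there is only one cluster, the two changes are instead $0$ and $8-4L$. Let $\Pi$ be the probability of this case. The sum of $g+g'$ over clusters with $N\ge2$ has mean $2L(1-\phi)$. Zero mean drift gives

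$$n\langle\lambda\rangle=2w(1-\phi-n_2)+\frac{\Pi\,[d(M)-w]}{L}. \tag{E1}$$

*Pairs.* Let $u(r)=r(L-r)$ for $0\le r\le L$, and sum $u$ over the separations of all ordered pairs of monomers. Away from $r=0$ the discrete Laplacian of $u$ equals $-2$. A pair in different clusters therefore has drift $-(\lambda+\lambda')$.

A break into fragments $a$ and $N-a$ separates $2a(N-a)$ ordered pairs, and each gains $u(2)=2(L-2)$. With sums over clusters and $E$ the steady state expectation,

$$E\sum\lambda(N)N(M-N)=2(L-2)\,w\,E\sum a(N-a).$$

For halving, $a(N-a)=(N^2-\mathbf 1_{N\ \rm odd})/4$, which also vanishes for $N=1$. Dividing by $ML$ gives

$$\rho\langle\lambda(z)\rangle-\frac{\langle z\lambda(z)\rangle}{L}=\Big(1-\frac2L\Big)\frac w2\,\frac{\langle N^2\rangle-p}{\langle N\rangle}. \tag{E2}$$

Since $\lambda$ is bounded, Eq. (E2) bounds $\langle z\rangle$ uniformly in $L$. The terms divided by $L$ are therefore $O(1/L)$. Dividing Eq. (E1) by Eq. (E2) yields Eq. (6). For random scission, $a(N-a)$ has mean $N(N+1)/6$ for $N\ge2$, which changes the leading constant to 6.

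*Size scale.* For $d(N)=N^{-\nu}$, Jensen's inequality gives $\langle N^{-\nu}\rangle\ge\langle N\rangle^{-\nu}$ and $\langle z^{-\nu}\rangle\le\langle N\rangle^{-\nu}$. As $L\to\infty$, Eqs. (E1) and (E2) imply

$$\rho\langle N\rangle^{-1-\nu}\le2w,\qquad\tfrac w2(\langle N\rangle-1)\le\rho\big(\langle N\rangle^{-\nu}+w\big).$$

These give Eq. (7).

Now put $\ell=w^{-1/(1+\nu)}$. For every $L\ge\ell$, Eq. (E1) and Jensen's inequality give $n\le C/\ell$. The fraction $\phi$ is at most the mean number of free monomers, which is at most $nL\langle\lambda\rangle\le2wL+d(M)$. The last term of Eq. (E1) is $O(w\ell/L)$. Using $\langle z^{1-\nu}\rangle\le\langle z\rangle^{1-\nu}$, the finite size terms of Eq. (E2) are $O(\ell/L)$ relative to its right side. All corrections thus vanish for $\ell\ll L\ll1/w$, and the product of bias and polydispersity tends to 4.

*Short times in this steady state.* Take $\ell^2\le L\le\ell^K$. With probability at least $1/2$ there are at most $2nL$ clusters, and hence a gap of length at least $1/2n$. Apply Eq. (C1) with $x=c\ell$, for a small enough $c$, and $t=\ell^2$. Under SMT this gives

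$$P(X_t>x)\ge e^{-C\ln^3\ell}.$$

On the other hand $D_{SMT}\le C\ell^{-\nu}$, so a Laplace density with decay length $\sqrt{D_{SMT}t}$ would give at most $\exp(-c'\ell^{\nu/2})$ for some $c'>0$. That form therefore underestimates the short time tail by more than any power of $\ell$.
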